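\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bes}{\mathrm{Bes}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\epsilon}
\newcommand{\tot}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
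\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotic expansion of the hard-to-soft edge transition\\ for every $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\beta>0$, we expand the joint counting statistics and the correlation functions of the hard-edge point process to all orders in the large parameter. Each correction term is a universal differential operator with polynomial coefficients applied to the soft-edge limit. This extends the expansion of Yao and Zhang from $\beta=2$ to all $\beta$, and proves Bornemann's linear form conjecture for the hard-to-soft edge transition.
\end{abstract}

\section{Introduction and statement of results}

A hard edge of a random matrix spectrum turns into a soft edge when the repulsion from the origin becomes strong. The basic example is the Laguerre $\beta$-ensemble. For $\beta>0$ and $\nu\ge0$, it consists of $n$ positive points with joint density proportional to
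\begin{equation}\label{def:Lag}
\prod_{k<l}|x_k-x_l|^{\beta}\prod_{k=1}^n x_k^{\frac{\beta}{2}(\nu+1)-1}e^{-\frac{\beta x_k}{8n}}.
\end{equation}
The cases $\beta=1,2,4$ describe scaled real, complex and quaternion Wishart matrices. As $n\to\infty$, the smallest points converge jointly in law to a sequence $0<\lambda_1<\lambda_2<\cdots$, the Bessel$_{\beta,\nu}$ process \cite{RR}. Its soft-edge counterpart is the Airy$_\beta$ process $\mathfrak a_1>\mathfrak a_2>\cdots$, whose largest point has the Tracy--Widom distribution $F_\beta$ \cite{RRV}. For $\beta=2$ the two processes are determinantal, with the Bessel kernel $K_\nu^{\Bes}$ and the Airy kernel $K^{\Ai}$. Put
\begin{equation}\label{def:h}
h=h_\nu:=2^{-\frac13}\nu^{-\frac23},\qquad \phi_\nu(t):=\nu^2(1-ht)^2,\quad t<h^{-1}.
\end{equation}
The hard-to-soft edge transition is the convergence of the points $\phi_\nu^{-1}(\lambda_k)$ to the points $\mathfrak a_k$ as $\nu\to\infty$. It goes back to Borodin and Forrester \cite{BF} for $\beta=1,2,4$. For general $\beta$, it was proved by Ram\'irez and Rider \cite{RR} for the first point, and by Dumaz, Li and Valk\'o \cite{DLV} for the whole process.

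The corrections to this limit matter in combinatorics. The hard-edge gap probabilities for $\beta=2$ and for $\beta=1,4$ are the Poissonized distributions of the longest monotone subsequences in random permutations and in fixed-point free involutions, respectively \cite{BF,B2}. After the first corrections had been found by Baik and Jenkins \cite{BJ}, Bornemann \cite{B1} expanded the kernel
\[
\hat K_\nu^{\Bes}(x,y):=\sqrt{\phi_\nu'(x)\phi_\nu'(y)}\,K_\nu^{\Bes}(\phi_\nu(x),\phi_\nu(y))
\]
up to order $100$. Yao and Zhang \cite{YZ} then proved, for every $m$, that
\begin{equation}\label{eq:YZ}
\hat K_\nu^{\Bes}(x,y)=K^{\Ai}(x,y)+\sum_{j=1}^mK_j(x,y)h^j+h^{m+1}\cdot\Boh\big(e^{-(x+y)}\big),
\end{equation}
with kernels $K_j$ of finite rank. It follows that, for $\beta=2$, the gap probability $\Prob(\lambda_1>\phi_\nu(t))$ has a full expansion in powers of $h$ with smooth coefficients. Expansions of the gap probabilities for $\beta=1,4$ were obtained in \cite{B2}, also from Fredholm determinants. For related recent expansions in the matrix size, see \cite{B3,FRS1,FRS2,LMZ}.

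These works leave two questions open. The first is whether an expansion exists for general $\beta$, where no kernel is available. The second concerns the form of the coefficients. Bornemann conjectured for $\beta=2$ \cite{B1}, and formulated as the \emph{linear form hypothesis} for $\beta=1,4$ \cite{B2}, that the $j$-th coefficient is a linear combination of $F_\beta',\dots,F_\beta^{(2j)}$ with rational polynomial coefficients. He verified this by computer algebra for $j\le10$ when $\beta=2$, and proved it for $j=1$ when $\beta=1,4$; see \cite{B3} for a recent account. We answer both questions, for the joint statistics at any number of points.

Define the counting functions
\[
N_\nu(t):=\#\{k:\lambda_k\le\phi_\nu(t)\},\qquad N(t):=\#\{k:\mathfrak a_k\ge t\}.
\]
For $r\ge1$, $\bt=(t_1,\dots,t_r)$ and $g:\N_0^r\to\mathbb C$, set
\begin{equation}\label{def:G}
G_\nu(\bt):=\E\,g\big(N_\nu(t_1),\dots,N_\nu(t_r)\big),\qquad
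G(\bt):=\E\,g\big(N(t_1),\dots,N(t_r)\big).
\end{equation}
We also need the notation
\[
\kappa:=\frac2\beta,\qquad \ell_k:=\sum_{i=1}^rt_i^k\,\partial_{t_i},\quad k\ge0,
\]
and, for $0<\delta\le1$,
\[
\cT_\delta:=\big\{\bt\in\R^r:\ t_i\ge-\delta^{-1}\text{ for all }i,\quad \delta\le|t_i-t_j|\le\delta^{-1}\text{ for }i\ne j\big\}.
\]

\begin{theorem}\label{th:1}
There are operators $\cP_1,\cP_2,\dots$ with the following properties.
\begin{itemize}
\item[\rm(a)] Each $\cP_j$ is a linear combination of products $\ell_{k_1}\cdots\ell_{k_n}$ with
\begin{equation}\label{eq:shape}
n\ge1,\qquad \sum_{a=1}^n(k_a+2)\le4j,\qquad \sum_{a=1}^n(k_a-1)\equiv j \pmod 3 .
\end{equation}
The coefficients belong to $\Q[\kappa]$ and do not depend on $r$. In particular, $\cP_j$ has order at most $2j$. The first operator is
\begin{equation}\label{eq:P1}
\cP_1=\frac3{10}\,\ell_2-\frac{2}{5\beta}\,\ell_0^2 .
\end{equation}
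\item[\rm(b)] Fix $\beta>0$, $r\ge1$, $m\ge0$, $M>0$ and $0<\delta\le1$. If $|g(\bk)|\le e^{M|\bk|}$, then $G$ is smooth wherever the $t_i$ are distinct, and
\begin{equation}\label{eq:main}
G_\nu(\bt)=G(\bt)+\sum_{j=1}^m(\cP_jG)(\bt)\,h^j+h^{m+1}\cdot\Boh\big(e^{-Mt_1}\big),\qquad \nu\to\infty,
\end{equation}
uniformly in $g$ and in $\bt\in\cT_\delta$ with $\max_it_i<h^{-1}$. The expansion may be differentiated any fixed number of times in $t_1,\dots,t_r$, with the same uniformity.
\end{itemize}
\end{theorem}

The analogue of \eqref{eq:YZ} for general $\beta$ is a statement about correlation functions. Let $\rho^{(r)}_\nu$ and $\rho^{(r)}$ be the $r$-point correlation functions of $\{\phi_\nu^{-1}(\lambda_k)\}$ and of $\{\mathfrak a_k\}$. At distinct points they are obtained by applying $(-1)^r\partial_{t_1}\cdots\partial_{t_r}$ to \eqref{def:G} with $g(\bk)=k_1\cdots k_r$. Moving these derivatives past $\ell_k$ turns it into the operator $\ell_k^*\rho:=\sum_i\partial_{t_i}(t_i^k\rho)$. This gives our first corollary.

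\begin{corollary}\label{cor:1}
Let $\cP_j^*$ be obtained from $\cP_j$ by replacing each $\ell_k$ with $\ell_k^*$, keeping the order of the factors. For every $\beta>0$, with the uniformity of Theorem \ref{th:1},
\[
\rho_\nu^{(r)}(\bt)=\rho^{(r)}(\bt)+\sum_{j=1}^m\big(\cP_j^*\rho^{(r)}\big)(\bt)\,h^j+h^{m+1}\cdot\Boh\big(e^{-Mt_1}\big).
\]
\end{corollary}

For $\beta=2$ the left-hand side is $\det(\hat K_\nu^{\Bes}(t_i,t_l))_{i,l=1}^r$. The corollary thus also identifies, to all orders, the coefficients that \eqref{eq:YZ} produces in these determinants. For $r\ge2$ we do not claim uniformity as the points merge or move infinitely far apart. For $r=1$ there is no such restriction, and the choice $g(k)=(1-\xi)^k$ gives the following.

\begin{corollary}\label{cor:2}
Let $F_\beta(t;\xi):=\E(1-\xi)^{N(t)}$, so that $F_\beta(t;1)=F_\beta(t)$. There are polynomials $p_{j,k}\in\Q[t,\kappa]$, independent of $\xi$, such that for all $\beta>0$, $m\ge0$, $M>0$ and $t_0\in\R$,
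\[
\E(1-\xi)^{N_\nu(t)}=F_\beta(t;\xi)+\sum_{j=1}^mh^j\sum_{k=1}^{2j}p_{j,k}\Big(t,\frac2\beta\Big)\,\partial_t^kF_\beta(t;\xi)+h^{m+1}\cdot\Boh\big(e^{-Mt}\big),
\]
uniformly for $t_0\le t<h^{-1}$ and for $\xi$ in compact subsets of $\mathbb C$. The expansion may be differentiated in $t$. Only monomials $t^a$ with $a\equiv j+k\pmod3$ occur in $p_{j,k}$.
\end{corollary}

For $\xi=1$ the left-hand side is the gap probability. The cases $\beta=1,2,4$ then prove Bornemann's conjecture for the hard-to-soft edge transition to all orders; the normalizations are compared in Remark \ref{rk:norm}.

The proof does not use determinants. Section \ref{sec:diff} expresses $G_\nu$ and $G$ through the Riccati diffusions of \cite{RR,RRV}. In Section \ref{sec:alg} we embed their generators in commuting families of Knizhnik--Zamolodchikov (KZ) type, and show that the two families are intertwined by a formal series of differential operators. Section \ref{sec:est} contains the tail and regularity estimates. In Section \ref{sec:proof} they are combined with It\^o's formula to turn the formal series into an asymptotic expansion.

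Several ingredients have precedents. The backward equations for $r=1$ were introduced in \cite{BV,RR2}, and their relation to quantum Painlev\'e equations was studied by Rumanov \cite{Rum}. The KZ equations originate in \cite{KZ}, and confluent versions were related to quantum Painlev\'e equations in \cite{JNS}. Differential systems with similar singularities appear in the study of loop equations in \cite{BH}. At $\kappa=0$, our intertwining is a version of the classical reduction of a turning point problem to the Airy equation \cite[Chapter 11]{Olver}.

\begin{notation}
\hfill
\begin{itemize}
\item We write $|\bk|=\sum_i|k_i|$. The positive constants $c$ and $C$ may change from line to line. They may depend on $\beta$, $r$, $m$, $M$, $\delta$ and on orders of derivatives, but not on $\nu$, $\bt$ or $g$.
\item On the $(t,w)$-plane we use the vector fields
\[
e=\partial_w,\qquad d=w\partial_w,\qquad f=w^2\partial_w,\qquad A=te-f,
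\]
so that $[e,d]=e$, $[d,f]=f$ and $[e,f]=2d$. For a vector field $x$, we denote by $x_i$ its copy in the variables $(t_i,w_i)$, and put $\tot x:=\sum_{i=1}^rx_i$. Thus $\ell_k=\tot{t^k\partial_t}$. We abbreviate $E:=\tot e$ and $D:=\tot d$.
\item By \emph{interpolation} we mean the Landau--Kolmogorov inequality
\[
\|v\|_{C^n(Q)}\le C\|v\|_{C^0(Q)}^{1/2}\|v\|_{C^{2n}(Q)}^{1/2}
\]
on a closed box $Q$ with fixed side lengths.
\end{itemize}
\end{notation}

\section{A diffusion characterization of the counting functions}\label{sec:diff}

Let $B$ be a standard Brownian motion. We use the following two results. In both, the diffusion starts from $+\infty$ and is restarted from $+\infty$ whenever it explodes to $-\infty$.
\begin{itemize}
\item The numbers $-\mathfrak a_k$ are the eigenvalues of a random Schr\"odinger operator built from $B$. For each $t$, almost surely, $N(t)$ is the number of explosions of
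\[
\ud w=(t+s-w^2)\ud s+\sqrt{2\kappa}\ud B(s),\qquad s\ge0;
\]
see \cite[Theorems 1.1 and 1.2 and Section 3]{RRV}.
\item The numbers $\lambda_k/4$ are the eigenvalues of a random Sturm--Liouville operator built from $B$. For $\nu\ge0$ and each $\lambda>0$, almost surely, the number of these eigenvalues up to $\lambda$ is the number of explosions of
\[
\ud p=\big((\nu+\kappa)p-p^2-\lambda e^{-x}\big)\ud x+\sqrt{2\kappa}\,p\ud B(x),\qquad x\ge0;
\]
see \cite[Theorems 1 and 2 and Section 3]{RR}.
\end{itemize}
Both statements come from Sturm's oscillation theorem and are pathwise. They therefore hold jointly for finitely many spectral parameters, with one Brownian motion.

Set
\begin{equation}\label{def:eps}
\eps:=(2/\nu)^{\frac13},\qquad \eta:=\eps^2=2h,
\end{equation}
and substitute $x=\eps^2s$, $p=\eps^{-3}(1+\eps w)$ and $\lambda e^{-x}=\eps^{-6}(1-\eps^2t(s))$. In Stratonovich form, with a rescaled Brownian motion, the second diffusion becomes
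\begin{equation}\label{eq:sde}
\ud t=(1-\eps^2t)\ud s,\qquad \ud w=(t-w^2)\ud s+\sqrt{2\kappa}\,(1+\eps w)\circ\mathrm dB(s),
\end{equation}
where $t<\eps^{-2}$. For $\eps=0$ this is the first diffusion. The generator of $r$ copies of \eqref{eq:sde} driven by the same $B$ is
\begin{equation}\label{def:L}
L_\eps=\ell_0-\eps^2\ell_1+\tot A+\kappa(E+\eps D)^2 .
\end{equation}

To follow the process through its explosions, we use the Pr\"ufer angle $\theta\in\R$, with $w=\cot\theta$ and $w=+\infty$ on $\pi\Z$. Then
\begin{equation}\label{eq:theta}
e=-\sin^2\theta\,\partial_\theta,\qquad d=-\sin\theta\cos\theta\,\partial_\theta,\qquad f=-\cos^2\theta\,\partial_\theta .
\end{equation}
Thus $(\bt(s),\bth(s))$ is a diffusion with smooth coefficients that are periodic in $\bth$. We denote its law and expectation by $\Prob^\eps_{\bt,\bth}$ and $\E^\eps_{\bt,\bth}$, where $(\bt,\bth)$ is the starting point. Each $\theta_i$ crosses $\pi\Z$ only upwards, and these crossings are the explosions. Put
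\[
\cN:=\Big(\lim_{s\to\infty}\lfloor\theta_i(s)/\pi\rfloor\Big)_{i=1}^r .
\]
Since $\phi_\nu(t)/4=\eps^{-6}\big(1-\eps^2(t-ht^2/2)\big)$, we arrive at
\begin{equation}\label{eq:rep}
G(\bt)=\E^0_{\bt,0}\,g(\cN),\qquad G_\nu(\bt)=\E^\eps_{\boldsymbol\tau,0}\,g(\cN),\qquad \tau_i:=t_i-\frac h2t_i^2 .
\end{equation}

\section{Formal analysis of the generator $L_\eps$ with small $\eps$}\label{sec:alg}

In this section we reduce $L_\eps$ to $L_0$ by two formal transformations. We regard $\kappa$ and $\eps$ as indeterminates. The coefficients of all operators are polynomials over $\Q[\kappa]$ in the $t_i$, the $w_i$ and the $(t_i-t_j)^{-1}$.

\subsection{Two commuting families}

Let
\[
\Omega_{ij}:=e_if_j+f_ie_j-2d_id_j .
\]
Then $\Omega_{ij}=\Omega_{ji}$ and $\Omega_{ii}=0$, and $[\Omega_{ij},x_i+x_j]=0$ for $x\in\{e,d,f\}$. For a power series $b=b(E)$ we have
\begin{equation}\label{eq:bE}
[b,d_i]=e_ib',\qquad [b,f_i]=2d_ib'+e_ib'' .
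\end{equation}
With $Z:=1-\kappa\eta E$, define the power series in $\eta$
\begin{equation}\label{def:nablaeta}
\nabla_i^\eta:=\partial_{t_i}+\kappa\sum_{j\ne i}\frac{\Omega_{ij}}{t_i-t_j}
+\frac1{1-\eta t_i}\Big(A_i+\kappa\eta f_iE+\kappa\eta d_i+\kappa e_iEZ^{-1}\Big).
\end{equation}
Its constant term is
\begin{equation}\label{def:nabla}
\nabla_i:=\partial_{t_i}+H_i,\qquad H_i:=A_i+\kappa e_iE+\kappa\sum_{j\ne i}\frac{\Omega_{ij}}{t_i-t_j},
\end{equation}
and $\sum_i\nabla_i=L_0$.

\begin{proposition}\label{pro:flat}
The $\nabla_i^\eta$ commute with each other. In particular, so do the $\nabla_i$.
\end{proposition}

\begin{proof}
Put $q=\kappa\eta$ and $z_i=1-\eta t_i$. Then $\nabla_i^\eta=\mathcal K_i+X_i/z_i$, where
\[
\mathcal K_i=\partial_{t_i}-\eta^{-1}e_i+\kappa\sum_{j\ne i}\frac{\Omega_{ij}}{t_i-t_j},\qquad
X_i=\eta^{-1}e_iZ^{-1}+qd_i-f_iZ .
\]
The $\mathcal K_i$ are the classical KZ operators with a constant twist. By the symmetry and invariance of $\Omega$, they commute with each other and with $E$. Set
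\begin{align*}
\Gamma&:=\eta^{-1}[\Omega_{12},e_1]Z^{-1}+q[\Omega_{12},d_1]-[\Omega_{12},f_1]Z\\
&\phantom{:}=2\eta^{-1}(e_1d_2-d_1e_2)Z^{-1}+q(e_1f_2-f_1e_2)-2(d_1f_2-f_1d_2)Z .
\end{align*}
Since $[\Omega_{12},x_2]=-[\Omega_{12},x_1]$ for $x\in\{e,d,f\}$, we get
\[
[\mathcal K_1,X_2/z_2]+[X_1/z_1,\mathcal K_2]=\frac{\kappa}{t_1-t_2}\Big(\frac1{z_1}-\frac1{z_2}\Big)\Gamma=\frac{q\Gamma}{z_1z_2}.
\]
On the other hand, $[X_1,X_2]=T_{12}-T_{21}$, where, by \eqref{eq:bE},
\begin{align*}
T_{12}&:=\eta^{-1}e_1[Z^{-1},X_2]-f_1[Z,X_2]\\
&\phantom{:}=-2q\eta^{-1}e_1d_2Z^{-1}-q^2\eta^{-1}e_1e_2Z^{-2}+q^2f_1e_2-2qf_1d_2Z .
\end{align*}
Hence $[X_1,X_2]=-q\Gamma$, and $[\nabla_1^\eta,\nabla_2^\eta]=0$.
\end{proof}

\subsection{First transformation: $L_\eps\to\widetilde L_\eta$}

This transformation removes the odd powers of $\eps$. From $\sum_{i<j}\Omega_{ij}=\tot fE+D-D^2$ we find
\begin{equation}\label{def:Ltilde}
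\widetilde L_\eta:=\sum_i(1-\eta t_i)\nabla_i^\eta=\ell_0-\eta\ell_1+\tot A+\kappa\eta D^2+\kappa E^2Z^{-1}.
\end{equation}

\begin{proposition}\label{pro:conj}
Define $\psi=\psi(E)$ by $\psi(0)=0$ and $\psi'=-\kappa\eps EZ^{-1}$. Then $L_\eps e^{\psi}=e^{\psi}\widetilde L_\eta$ as power series in $\eps$.
\end{proposition}

\begin{proof}
The series $\psi$ commutes with $\ell_0$, $\ell_1$ and $\tot{te}$. By \eqref{eq:bE},
\[
e^{-\psi}\tot fe^{\psi}=\tot f-2D\psi'+E(\psi'^2-\psi''),\qquad
e^{-\psi}(E+\eps D)e^{\psi}=\eps D+EZ^{-1},
\]
and
\[
\kappa(\eps D+EZ^{-1})^2=\kappa\eta D^2-2D\psi'-E\psi''+\kappa E^2Z^{-2}.
\]
Insert these into \eqref{def:L} and use $\kappa E^2Z^{-2}-E\psi'^2=\kappa E^2Z^{-1}$.
\end{proof}

\subsection{A Poincar\'e lemma}

To pass from $\nabla_i^\eta$ to $\nabla_i$, we have to solve equations of the form $\nabla_iW=\alpha_i$ modulo the $\nabla_j$. Consider the Lie algebras
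\[
\fg=\operatorname{span}\{t^kd,t^ke,t^kf\}_{k\ge0},\qquad
\fb=\operatorname{span}\{t^kd,t^ke\}_{k\ge0},\qquad
\fw=\operatorname{span}\{t^k\partial_t\}_{k\ge0}.
\]
We grade them by $\deg t=2$ and $\deg w=1$. Thus $\partial_t,e,d,f,A$ have degrees $-2,-1,0,1,1$. Below, $p$ denotes a power of $t$.

Let $\cB$ be the basis of $\fb\oplus\fw$ that lists first the $t^kd$, then the $t^ke$, and then the $t^k\partial_t$, each by increasing $k$. For $y\in\fb$ put $y^\sharp:=[A,y]$, and put $(p\partial_t)^\sharp:=-p'A-pe$. Explicitly,
\[
(pe)^\sharp=2pd,\qquad (pd)^\sharp=p(te+f),\qquad (p\partial_t)^\sharp=p'(te+f)-(2tp'+p)e .
\]
Since $2tp'+p$ is a nonzero multiple of $p$, the set $\cB^\sharp=\{y^\sharp:y\in\cB\}$ is a basis of $\fg$. Note that $\deg y^\sharp=\deg y+1$.

For $k\in\{0,1,2\}$, a \emph{$k$-word} is an expression
\[
x^{(1)}_1\cdots x^{(k)}_k\,\tot{y^{(1)}}\cdots\tot{y^{(n)}},\qquad n\ge0,
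\]
with homogeneous $x^{(a)}\in\fg$ and $y^{(b)}\in\fg\cup\fw$. It defines an operator for every $r\ge k$. It is \emph{standard} if all $x^{(a)}$ lie in $\cB^\sharp$ and $y^{(1)}\le\cdots\le y^{(n)}$ lie in $\cB$. A \emph{$k$-form} is a $\Q[\kappa]$-linear combination of $k$-words. For operators we write $\equiv$ if, for every $r$, their difference lies in the left ideal generated by $\nabla_1,\dots,\nabla_r$.

The degree of a word is the sum of the degrees of its factors. Suppose that $n_\fg$ of the $y^{(b)}$ lie in $\fg$ and $n_\fw$ lie in $\fw$. We define the \emph{weight} and the \emph{height} of the word by
\[
\mathrm{wt}:=2\deg{}+3k+5n_\fg+5n_\fw,\qquad \mathrm{ht}:=\deg{}+5k+3n_\fg+6n_\fw .
\]
Every factor adds a positive integer to the weight, so we may argue by induction on it. The height is used only to obtain the inequality in \eqref{eq:shape}. For $y\in\cB$ we have
\begin{equation}\label{eq:sharp}
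\mathrm{wt}(y_1^\sharp)=\mathrm{wt}\tot y,\qquad \mathrm{ht}(y_1^\sharp)=\deg y+6\ge\mathrm{ht}\tot y .
\end{equation}

\begin{lemma}\label{lem:basis}
\hfill
\begin{itemize}
\item[\rm(i)] Every word is congruent to a combination of standard words of no larger weight, no larger height, and the same degree modulo $3$. Reordering the factors $\tot{y^{(b)}}$ changes a word only by terms of smaller weight.
\item[\rm(ii)] The standard $k$-words are linearly independent modulo $\equiv$.
\end{itemize}
\end{lemma}

\begin{proof}
The relation $\sum_ip(t_i)\nabla_i\equiv0$ reads
\begin{equation}\label{eq:Sug}
\tot{pf}\equiv\tot{tpe}+\tot{p\partial_t}+\kappa S_p,\qquad
S_p:=\tot{pe}E+\frac12\sum_{i,j}\frac{p(t_i)-p(t_j)}{t_i-t_j}\,\Omega_{ij}.
\end{equation}
The quotient is a polynomial, and the terms with $i=j$ may be included because $\Omega_{ii}=0$. So $S_p$ is a combination of words $\tot x\tot{x'}$ of degree $\deg p-2$, with $x,x'\in\fg$. The four terms of the congruence all have height $\deg p+4$, and their degrees agree modulo $3$. Their weights exceed $2\deg p$ by $7$, $7$, $1$ and $6$, respectively.

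Exchanging two neighbours $\tot y\tot{y'}$ produces the extra term $\tot{[y,y']}$, which has the same degree and smaller weight and height. We may therefore move a factor $\tot{pf}$ to the right end of a word and remove it by \eqref{eq:Sug}. Induction on the weight, and then on the number of such factors, proves (i).

For (ii), let $Y$ be a standard word. Let $Y^\circ$ be the word obtained from it by replacing each $\tot{p\partial_t}$ with $-\tot{pA}$. If $Q$ is a $0$-form with no factor from $\fw$, then \eqref{eq:Sug} gives
\[
\tot{p\partial_t}Q\equiv[\tot{p\partial_t},Q]-Q\tot{pA}-\kappa QS_p ,
\]
and the right-hand side has no factor from $\fw$ either. By induction, $Y\equiv Y^\circ+Y'$, where $Y'$ has no factor from $\fw$ and has smaller weight than $Y^\circ$. The elements $t^kd$, $t^ke$, $-t^kA$ form a homogeneous basis of $\fg$. By the Poincar\'e--Birkhoff--Witt theorem and triangularity, the $Y^\circ+Y'$ are linearly independent in $\fg^{\otimes k}\otimes U(\fg)$, where $U(\fg)$ is the enveloping algebra.

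The monomials in the commuting operators $\nabla_i=\partial_{t_i}+H_i$ form a basis of all operators, as a left module over those free of $t$-derivatives. Hence an operator free of $t$-derivatives lies in the left ideal only if it is zero.

It remains to show that a nonzero element of $\fg^{\otimes k}\otimes U(\fg)$ defines a nonzero operator for large $r$. Write $\sigma$ for the principal symbol, and $\zeta_j$ for the variable dual to $w_j$. The longest words contribute a symbol of the form
\[
\sum\sigma(x^{(1)}_1)\cdots\sigma(x^{(k)}_k)\,P_{x^{(1)},\dots,x^{(k)}}\big(\sigma\tot{y^{(1)}},\dots,\sigma\tot{y^{(n)}}\big).
\]
Here the $x^{(a)}$ run through a basis of $\fg$, the $y^{(b)}\in\fg$ are linearly independent, and the polynomials $P$ are not all zero. For $r\ge k+n$, we can choose the points $(t_j,w_j)$ with $j>k$ so that the arguments of $P$ take arbitrary values as the $\zeta_j$ with $j>k$ vary. The first $k$ triples $(t_j,w_j,\zeta_j)$ remain free. Hence the symbol does not vanish identically.
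\end{proof}

We identify standard $0$-words with monomials in commuting variables $y\in\cB$, and write $\partial Y/\partial y$ for the usual derivative.

\begin{lemma}\label{lem:d}
For a standard $0$-word $Y$,
\begin{equation}\label{eq:d}
\nabla_1Y\equiv\sum_{y\in\cB}y_1^\sharp\,\frac{\partial Y}{\partial y}+\big(\text{standard $1$-words of weight less than }\mathrm{wt}\,Y\big).
\end{equation}
All words on the right have degree $\deg Y+1$ modulo $3$. Their heights do not exceed the largest height in the first sum.
\end{lemma}

\begin{proof}
For $x\in\{e,d\}$, a direct computation from \eqref{def:nabla} gives
\begin{align}
[\nabla_1,\tot{px}]&=(px)_1^\sharp+(p'x)_1+\kappa(p[e,x])_1E+\kappa e_1\tot{p[e,x]}\nonumber\\
&\qquad+\kappa\sum_{j\ne1}\frac{p(t_1)-p(t_j)}{t_1-t_j}[\Omega_{1j},x_1],\label{eq:c1}\\
[\nabla_1,\tot{p\partial_t}]&=(p\partial_t)_1^\sharp+p'(t_1)\nabla_1-\kappa(p'e)_1E\nonumber\\
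&\qquad-\kappa\sum_{j\ne1}\frac{p(t_j)-p(t_1)-p'(t_1)(t_j-t_1)}{(t_1-t_j)^2}\,\Omega_{1j}.\label{eq:c2}
\end{align}
Both quotients are polynomials. In \eqref{eq:c2} the term $j=1$ may be included, since $\Omega_{11}=0$. In \eqref{eq:c1} the commutator equals $2(e_1d_j-d_1e_j)$ or $e_1f_j-f_1e_j$. At $j=1$ these expressions become $2e_1$ and $2d_1$, so completing the sum costs only a $1$-word with $n=0$.

Consequently, for $y\in\cB$,
\[
[\nabla_1,\tot y]=y_1^\sharp+p'(t_1)\nabla_1+\omega_y ,
\]
where the middle term is present only for $y=p\partial_t$. The form $\omega_y$ consists of words $x_1$ and $x_1\tot{x'}$ of degree $\deg y-2$, with $x,x'\in\fg$. These words have weight at most $\mathrm{wt}\tot y-1$ and height at most $\mathrm{ht}(y_1^\sharp)$.

We now use induction on the length of $Y$, starting from $\nabla_1\equiv0$. If $Y=\tot yY'$, then
\[
\nabla_1Y=\big(\tot y+p'(t_1)\big)\nabla_1Y'+(y_1^\sharp+\omega_y)Y' .
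\]
Moreover, $(\tot y+p'(t_1))x_1=x_1\tot y+([y,x]+p'x)_1$. The last word has the same degree as $x_1\tot y$, and smaller weight and height. The claim follows from \eqref{eq:sharp} and Lemma \ref{lem:basis}(i).
\end{proof}

For a $1$-form $\alpha=\alpha_1$, let $\alpha_i$ be its copy with the index $1$ replaced by $i$. We call $\alpha$ \emph{closed} if $\nabla_1\alpha_2\equiv\nabla_2\alpha_1$.

\begin{proposition}\label{pro:Poincare}
Let $\alpha$ be a closed $1$-form whose words have height at most $n$ and degree $q+1$ modulo $3$. Then $\alpha\equiv\nabla_1W$, where $W$ is a combination of nonempty standard $0$-words of height at most $n$ and degree $q$ modulo $3$.
\end{proposition}

\begin{proof}
For homogeneous $x\in\fg$ we have
\[
[\nabla_1,x_2]-[\nabla_2,x_1]=\kappa\Big(e_1[e,x]_2-e_2[e,x]_1+\frac{[\Omega_{12},x_1+x_2]}{t_1-t_2}\Big).
\]
By the invariance of $\Omega$, the quotient has polynomial coefficients. The right-hand side is thus a combination of $2$-words $x_1'x_2''$ of degree $\deg x-2$, and these have weight $\mathrm{wt}(x_1)-1$.

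Expand $\alpha$ in standard words, and let $\sum_yy_1^\sharp a_y$ be its part of largest weight. By the preceding observation and Lemma \ref{lem:d},
\[
\nabla_1\alpha_2-\nabla_2\alpha_1\equiv\sum_{y,z\in\cB}z_1^\sharp y_2^\sharp\Big(\frac{\partial a_y}{\partial z}-\frac{\partial a_z}{\partial y}\Big)+(\text{terms of smaller weight}).
\]
Lemma \ref{lem:basis}(ii) gives $\partial a_y/\partial z=\partial a_z/\partial y$. By the Poincar\'e lemma for polynomials, $a_y=\partial P/\partial y$ for a polynomial $P$ over $\Q[\kappa]$ without constant term.

If $Y$ is a monomial of $P$ and $y$ divides $Y$, then the word $y_1^\sharp\,\partial Y/\partial y$ occurs in $\alpha$. By \eqref{eq:sharp}, $Y$ has height at most $n$ and degree $q$ modulo $3$. By Lemma \ref{lem:d}, $\alpha-\nabla_1P$ is congruent to a form of smaller weight that obeys the same conditions on height and degree. This form is closed, because $\nabla_1$ and $\nabla_2$ commute. Induction on the weight finishes the proof.
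\end{proof}

\subsection{Final transformation: $\nabla_i^\eta\to\nabla_i$}

\begin{proposition}\label{pro:W}
There is a series $W=\sum_{j\ge0}\eta^jW_j$ with $W_0=1$ such that $\nabla_i^\eta W\equiv0$ for all $i$, coefficient by coefficient. For $j\ge1$, $W_j$ is a combination of nonempty standard $0$-words of height at most $8j$ and degree $2j$ modulo $3$. One can take
\begin{equation}\label{eq:W1}
W_1=\frac25\ell_2-\frac\kappa{10}\ell_0^2+\frac15\tot{td}-\frac{2\kappa}5DE-\frac{1+3\kappa}{10}E .
\end{equation}
\end{proposition}

\begin{proof}
Write $\nabla_1^\eta=\nabla_1+\sum_{l\ge1}\eta^lV_l$. By \eqref{def:nablaeta}, $V_l$ is a $1$-form whose words have height at most $2l+6\le8l$ and degree $2l+1$ modulo $3$.

Suppose that $W_0,\dots,W_{j-1}$ have been found, and set $\alpha:=\sum_{l=1}^jV_lW_{j-l}$. By symmetry in the indices,
\[
\nabla_i^\eta\sum_{l<j}\eta^lW_l\equiv\eta^j\alpha_i+\Boh(\eta^{j+1})
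\]
for every $i$. Proposition \ref{pro:flat} then shows that $\alpha$ is closed. Its words have height at most $8j$ and degree $2j+1$ modulo $3$. Proposition \ref{pro:Poincare} provides $W_j$ with $\nabla_1W_j\equiv-\alpha$.

To check \eqref{eq:W1}, note that
\[
V_1=(t^2e-tf)_1+\kappa(te+f)_1E+\kappa d_1+\kappa^2e_1E^2 .
\]
From \eqref{eq:c1} and \eqref{eq:c2} we obtain $\nabla_1\ell_0^2\equiv-2e_1\ell_0$, $\nabla_1E\equiv2d_1$ and
\begin{align*}
\nabla_1\ell_2&\equiv(2tf-3t^2e)_1-\kappa(2te+f)_1E-\kappa e_1\tot f+2\kappa d_1D,\\
\nabla_1\tot{td}&\equiv(t^2e+tf)_1+(1-2\kappa)d_1+\kappa(te-f)_1E+\kappa e_1\tot{te+f},\\
\nabla_1DE&\equiv(te+f)_1E+2\kappa e_1E^2+2d_1D .
\end{align*}
Adding up gives $\nabla_1W_1+V_1\equiv\frac\kappa5e_1L_0\equiv0$.
\end{proof}

\section{Estimates for the diffusions}\label{sec:est}

From now on, $\kappa=2/\beta$ is a fixed positive number.

\subsection{Tail estimates}

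\begin{lemma}\label{lem:tail}
Let $r=1$, $M>0$ and $t_0\in\R$. For every sufficiently large $R$ there are $C,\eps_0>0$ such that the following holds for $0\le\eps\le\eps_0$, $t_0\le t<\eps^{-2}$ and $\theta\in\R$.
\begin{itemize}
\item[\rm(a)] If $\cot\theta\ge-R$, then $\Prob^\eps_{t,\theta}(\cN\ne\lfloor\theta/\pi\rfloor)\le Ce^{-Mt}$.
\item[\rm(b)] $\E^\eps_{t,\theta}\exp\big(M(\cN-\lfloor\theta/\pi\rfloor)\big)\le C$.
\item[\rm(c)] If $s\ge0$ and $\eps^2t(s)\le\frac14$, then
\[
\Prob^\eps_{t,\theta}(w(s)<-R)\le Ce^{-Ms},\qquad \Prob^\eps_{t,0}(w(s)<-R)\le Ce^{-M(t+s)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a barrier estimate. Where $1+\eps w>0$, use the coordinates
\[
\sigma=-\eps^{-2}\log(1-\eps^2t)\ge t,\qquad y=\eps^{-1}\log(1+\eps w)\le w,
\]
with $\sigma=t$ and $y=w$ if $\eps=0$. Then $L_\eps=\partial_\sigma+b\,\partial_y+\kappa\partial_y^2$, where
\[
b=e^{-\eps y}(t-w^2)=\eps^{-2}\big(2-e^{\eps y}-e^{-\eps^2\sigma-\eps y}\big).
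\]
We claim that
\begin{equation}\label{eq:drift}
b\ge t/5\qquad\text{for }t>0\text{ and }-\sqrt\sigma/2\le y\le0 .
\end{equation}
If $\eps\sqrt\sigma\le\frac12$, this follows from $w^2\le y^2\le\sigma/4$ and $t\ge7\sigma/8$. Otherwise we use that $b$ is concave in $y$. It equals $t$ at $y=0$, and it is at least $\eps^{-2}(1-e^{-1/4})>t/5$ at $y=-\sqrt\sigma/2$.

Let $t$ be large, and let $\varrho$ be either $\sqrt\sigma/2$ or a constant in $[2,\sqrt t/2]$. Take a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Put
\[
V=\chi(y)\exp\Big(-\frac{t\,(y+\varrho)}{5\kappa}\Big),\qquad y\ge-\varrho .
\]
Then $V=1$ on the barrier $y=-\varrho$, and $\partial_\sigma V\le0$. By \eqref{eq:drift}, only terms containing $\chi'$ or $\chi''$ can make $L_\eps V$ positive. Hence $L_\eps V\le Cte^{-t(\varrho-1)/(5\kappa)}$. By It\^o's formula, the probability of reaching the barrier before time $S$ is at most
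\begin{equation}\label{eq:barrier}
V|_{s=0}+C\int_0^St(s)\exp\Big(-\frac{t(s)(\varrho(s)-1)}{5\kappa}\Big)\ud s .
\end{equation}

(a) We may assume that $t$ is large and that $\eps R\le\frac12$. The process then starts at $y\ge-2R$. Take $\varrho=\sqrt\sigma/2$ and $S=\infty$. An explosion is preceded by a visit to the barrier. Since $t(s)\ge t$ and $\sigma(s)\ge t+s$, the bound \eqref{eq:barrier} is $\Boh(e^{-ct^{3/2}})$.

(b) By (a), there is $T$ such that, once $t(s)\ge T$, an explosion is followed by another one with conditional probability at most $e^{-M-1}$. For small $\eps$, the level $T$ is reached in bounded time. Until then the equation for $\theta$ has bounded coefficients, so the increment of $\theta$ has Gaussian tails. This proves (b).

(c) We work at times with $\eps^2t(s)\le\frac14$, so that $t'(s)\ge\frac34$. Let $M'>0$ be arbitrary. We establish two facts for starting points with $t\ge T$, where $T$ is large.

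First, take $\varrho=R\ge2+5\kappa(M'+1)$ in \eqref{eq:barrier}. A process started at $w\ge0$ then reaches $w=-R$ with probability at most $Ce^{-M't}$.

Second, the probability of staying in $\{w<0\}$ for one unit of time is at most $1/M'$. To see this, put $x=w+\sqrt t$ and $\Phi=(1+x^2/a^2)^{-1/4}$, where $0<a\le\frac12$. Then
\[
L_\eps\Phi=(\sqrt t-w)\,x\Phi'+\Big(\frac{1-\eps^2t}{2\sqrt t}+\kappa\eps(1+\eps w)\Big)\Phi'+\kappa(1+\eps w)^2\Phi'' .
\]
Note that $|1+\eps w|\le1+|x|$, and that the first term is nonpositive for $w\le0$.

If $|x|\le a/2$, then $1+\eps w\ge\frac14$ and $\Phi''\le-ca^{-2}$. Hence $L_\eps\Phi\le-ca^{-2}+Ca^{-1}\le-M'$ once $a$ is small. Fix such an $a$. If $|x|\ge a/2$ and $w\le0$, then
\[
x\Phi'\le-c|x|^{-1/2},\qquad \sqrt t-w\ge\max(\sqrt t,|x|)\ge t^{1/4}|x|^{1/2}.
\]
Hence $L_\eps\Phi\le-ct^{1/4}+C\le-M'$ for $t\ge T$. As $0<\Phi\le1$, It\^o's formula bounds the expected exit time from $\{w<0\}$, capped at $1$, by $1/M'$. The second fact follows.

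For bounded $s$ the first bound in (c) is trivial, so we may assume that $t(s/2)\ge T$. Apply the Markov property at the first time after $s/2$ at which $w\ge0$. The two facts give
\[
\Prob^\eps_{t,\theta}(w(s)<-R)\le(M')^{-\lfloor s/2\rfloor}+Ce^{-M'(t_0+3s/8)}\le Ce^{-2Ms}
\]
if $M'$ is large. For $\theta=0$, the first fact also gives the bound $Ce^{-2Mt}$, which is trivial for $t\le T$. The geometric mean of the two bounds is $Ce^{-M(t+s)}$.
\end{proof}

\subsection{Regularity at the soft edge}

We use H\"ormander's theorem \cite{Hor} in the following uniform form. It follows from the local subelliptic estimates with parameters, see \cite[Appendix B.1]{CHT}, and the Sobolev embedding.

\begin{quote}
Let $Y_0,\dots,Y_p$ be smooth real vector fields on $\R^n$ that depend smoothly on a parameter in a compact set. Suppose that they and their brackets up to some fixed length span $\R^n$, at every point and for every value of the parameter. Let $O$ be a bounded open set, $K\subset O$ a compact set, and $\alpha$ a multi-index. Then every smooth solution of $(Y_0+Y_1^2+\cdots+Y_p^2)v=0$ in $O$ satisfies
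\begin{equation}\label{eq:Hor}
\sup_K|\partial^\alpha v|\le C\sup_O|v|,
\end{equation}
with $C$ independent of $v$ and of the parameter.
\end{quote}

For $R>0$ and $\bk\in\Z^r$, let $\mathcal C_\bk(R):=\pi\bk+[0,\theta_R]^r$, where $\theta_R\in(\frac\pi2,\pi)$ and $\cot\theta_R=-R$. The union of these cubes is the set where all $w_i\ge-R$.

\begin{proposition}\label{pro:u}
Let $g:\Z^r\to[-1,1]$ and $u(\bt,\bth):=\E^0_{\bt,\bth}\,g(\cN)$. Wherever the $t_i$ are distinct, $u$ is smooth and
\begin{equation}\label{eq:KZ}
\nabla_iu=0,\qquad i=1,\dots,r .
\end{equation}
For all $\delta$, $R$, $M$ and every derivative $\partial^\alpha$ in $(\bt,\bth)$, there is $C$, independent of $g$ and $\bk$, such that
\begin{alignat}{2}
|\partial^\alpha u|&\le Ce^{2t_1}&\qquad&\text{on }\cT_\delta\times\R^r,\label{eq:u1}\\
|\partial^\alpha(u-g(\bk))|&\le Ce^{-Mt_1}&&\text{on }\cT_\delta\times\mathcal C_\bk(R).\label{eq:u2}
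\end{alignat}
\end{proposition}

\begin{proof}
Let $R_0$ be admissible in Lemma \ref{lem:tail} for $M=1$. Choose a smooth function $\tilde g:\R^r\to[-1,1]$ with bounded derivatives that equals $g(\bk)$ near $\mathcal C_\bk(R_0)$ for every $\bk$. For $t_1\le n$ put
\[
u_n(\bt,\bth):=\E^0_{\bt,\bth}\,\tilde g\big(\bth(n-t_1)\big).
\]
The coefficients of the diffusion are smooth and periodic in $\bth$. Hence $u_n$ is smooth, its derivatives are bounded for bounded $\bt$, and it solves Kolmogorov's equation $L_0u_n=0$. By Lemma \ref{lem:tail}(a) and (c), $u_n\to u$ uniformly in $\bth$ and locally uniformly in $\bt$.

\emph{Derivatives in $\bth$.} We absorb the large parameter $t_1$ by adding two variables. Fix $\bt\in\cT_\delta$ with $t_1<n-1$, and put $c_i=t_i-t_1$ and $\mu=t_1/(2\kappa)$. The function
\[
v(s,\bth,y,z):=u_n(t_1+s,\dots,t_r+s,\bth)\,e^{\mu y}\cos(\mu z)
\]
solves $(Y_0+\kappa Y_1^2+\kappa Y_2^2)v=0$, where
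\[
Y_0=\partial_s+\sum_i\big((s+c_i)e_i-f_i\big),\qquad Y_1=E+\partial_y,\qquad Y_2=\partial_z .
\]
These fields depend only on $(c_i)$, which ranges over a compact set of vectors with distinct entries.

We check the bracket condition, reading $t_i$ as $s+c_i$ inside $\tot{\,\cdot\,}$. We have $[Y_0,Y_1]=2D$, $[Y_1,D]=E$ and
\begin{align*}
[Y_0,\tot{t^kd}]&=k\tot{t^{k-1}d}+\tot{t^{k+1}e+t^kf},\\
[D,\tot{t^{k+1}e+t^kf}]&=\tot{-t^{k+1}e+t^kf},\\
[Y_0,\tot{t^{k+1}e}]&=(k+1)\tot{t^ke}+2\tot{t^{k+1}d}.
\end{align*}
So brackets of bounded length generate $\partial_y$ and all $\tot{t^ke}$ and $\tot{t^kf}$ with $k<r$. Since $e_i+f_i=-\partial_{\theta_i}$ and the Vandermonde determinant of the $s+c_i$ is nonzero, these span every $\partial_{\theta_i}$. The fields $Y_0$ and $Y_2$ supply the remaining two directions.

Apply \eqref{eq:Hor} at $s=y=z=0$, on a neighbourhood in which $|s|<1$ and $|y|<2\kappa$. By periodicity the constant is uniform in $\bth$, and we obtain
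\begin{equation}\label{eq:un}
|\partial_{\bth}^\alpha u_n(\bt,\bth)|\le Ce^{|t_1|}.
\end{equation}
By interpolation in $\bth$, all $\bth$-derivatives of $u_n$ converge locally uniformly. Those of $u$ are therefore continuous in $(\bt,\bth)$ and obey \eqref{eq:un}.

\emph{The equations \eqref{eq:KZ}.} The operator identities of Section \ref{sec:alg} hold in the coordinates \eqref{eq:theta} when no $\theta_i$ lies in $\pi\Z$, and hence everywhere by continuity. In particular, $\nabla_i$ commutes with $L_0=\sum_j\nabla_j$, so $L_0\nabla_iu_n=0$.

For $i\ge2$ we have $\nabla_iu_n=H_i\tilde g$ on the hyperplane $t_1=n$. This function vanishes on the cubes $\mathcal C_\bk(R_0)$, and it is $\Boh(n)$ elsewhere. It\^o's formula and Lemma \ref{lem:tail}(c) give $\nabla_iu_n=\Boh(ne^{-n})$ locally uniformly. The same bound follows for $i=1$, because $\sum_i\nabla_iu_n=0$.

In the limit, $\partial_{t_i}u=-H_iu$. Iterating this identity expresses every distributional derivative of $u$ through $\bth$-derivatives, with coefficients that grow at most polynomially on $\cT_\delta$. This proves smoothness and \eqref{eq:u1}.

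Finally, Lemma \ref{lem:tail}(a) gives \eqref{eq:u2} for $\alpha=0$ and every $M$. The general case follows from \eqref{eq:u1} by interpolation on $(\bt+[-\delta/4,0]^r)\times\mathcal C_\bk(R)$. The first factor of this box lies in $\cT_{\delta/2}$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:proof}

We first define the operators. Let $\overline W_j$ be the part of $W_j$ that consists of the standard words with no factor from $\fb$. Put $T_0:=1$ and
\begin{equation}\label{def:P}
T_j:=-\frac1{2j}\sum_{k=1}^j\ell_{k+1}T_{j-k},\qquad
\cP_j:=\sum_{k=0}^j2^k\,T_{j-k}\overline W_k,\qquad j\ge1 .
\end{equation}
The product $\ell_{k_1}\cdots\ell_{k_n}$ has height $2\sum_a(k_a+2)$ and degree $2\sum_a(k_a-1)$. Hence $\overline W_j$ satisfies \eqref{eq:shape}, by Proposition \ref{pro:W}. So does $T_j$, by induction, since $k+3\le4k$ for $k\ge1$. Therefore $\cP_j$ satisfies \eqref{eq:shape}. By \eqref{eq:W1},
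\[
\cP_1=-\tfrac12\ell_2+2\big(\tfrac25\ell_2-\tfrac\kappa{10}\ell_0^2\big),
\]
which is \eqref{eq:P1}. This proves (a).

For (b), we may assume that $g(0)=0$, since the $\cP_j$ annihilate constants. We start with real $g$ satisfying $|g|\le1$, extended by zero to $\Z^r$.

\begin{proposition}\label{pro:main}
For such $g$ and for all $m$, $M$ and $\delta$,
\[
\E^\eps_{\bt,0}\,g(\cN)=\sum_{j=0}^m\eps^{2j}(\overline W_jG)(\bt)+\eps^{2m+2}\cdot\Boh\big(e^{-Mt_1}\big),\qquad\eps\to0^+,
\]
uniformly for $\bt\in\cT_\delta$ with $t_1\le\eps^{-1/2}$.
\end{proposition}

\begin{proof}
Let $u$ be as in Proposition \ref{pro:u}, and write $e^{\psi}W=\sum_{l\ge0}\eps^lU_l$, so that $U_0=1$. By Proposition \ref{pro:W} and \eqref{eq:KZ}, we have $\nabla_i^\eta Wu=0$ for all $i$. By \eqref{def:Ltilde} and Proposition \ref{pro:conj}, it follows that $L_\eps e^\psi Wu=0$ as a formal series. Since $L_\eps$ is a polynomial in $\eps$, the truncation
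\[
v:=\sum_{l=0}^{2m+1}\eps^lU_lu\qquad\text{satisfies}\qquad L_\eps v=\eps^{2m+2}Qu .
\]
Here $Q$ and the $U_l$ with $l\ge1$ are differential operators that annihilate constants. Their coefficients are polynomials in $\eps$, $t_i$, $\cos\theta_i$ and $\sin\theta_i$.

By \eqref{eq:theta}, every field $\tot y$ with $y\in\fb$ vanishes at $\bth=0$. Each term of $e^\psi-1$ and of $W_j-\overline W_j$ has such a field as its leftmost factor. Together with \eqref{eq:rep}, this gives
\begin{equation}\label{eq:v0}
v(\bt,0)=\sum_{j=0}^m\eps^{2j}(\overline W_jG)(\bt).
\end{equation}

Now run the diffusion \eqref{eq:sde} from $(\bt,0)$ up to time $S=\eps^{-1/2}$. For $s\le S$ we have $t_i(s)=t_i+s+\Boh(\eps)$. Thus $\bt(s)\in\cT_{\delta/2}$ and $\eps^2t_i(s)\le\frac14$ for small $\eps$. Take $R$ from Lemma \ref{lem:tail} with $M+2$ in place of $M$. On the event that all $w_i(s)\ge-R$ we use \eqref{eq:u2}. On its complement we use \eqref{eq:u1} and Lemma \ref{lem:tail}(c). This yields
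\begin{equation}\label{eq:decay}
\E^\eps_{\bt,0}\,\big|(\partial^\alpha u)(\bt(s),\bth(s))\big|\le Ce^{-M(t_1+s)},\qquad\alpha\ne0,\quad 0\le s\le S .
\end{equation}
Split in the same way at time $S$. If $\bth(S)\in\mathcal C_\bk(R)$, then $u$ is close to $g(\bk)$ by \eqref{eq:u2}, and $\cN=\bk$ with high probability by Lemma \ref{lem:tail}(a). Hence
\begin{equation}\label{eq:end}
\E^\eps_{\bt,0}\,\big|u(\bt(S),\bth(S))-g(\cN)\big|\le Ce^{-M(t_1+S)} .
\end{equation}
As $M$ is arbitrary, \eqref{eq:decay} also holds with $Qu$ or $v-u$ in place of $\partial^\alpha u$. By It\^o's formula,
\begin{align*}
v(\bt,0)&=\E^\eps_{\bt,0}\,v(\bt(S),\bth(S))-\eps^{2m+2}\int_0^S\E^\eps_{\bt,0}\,(Qu)(\bt(s),\bth(s))\ud s\\
&=\E^\eps_{\bt,0}\,g(\cN)+\Boh\big(e^{-M(t_1+S)}\big)+\eps^{2m+2}\cdot\Boh\big(e^{-Mt_1}\big).
\end{align*}
Since $e^{-MS}=\Boh(\eps^{2m+2})$, the claim follows from \eqref{eq:v0}.
\end{proof}

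We next prove \eqref{eq:main} for these $g$ and every $M$. By \eqref{eq:u2} at $\bth=0$,
\begin{equation}\label{eq:Gdecay}
|\partial^\alpha G(\bt)|\le Ce^{-Mt_1},\qquad \bt\in\cT_\delta,
\end{equation}
for all $\alpha$ and $M$. We distinguish two ranges of $t_1$.

If $t_1\le\eps^{-1/2}$, then the point $\boldsymbol\tau$ of \eqref{eq:rep} satisfies $\boldsymbol\tau=\bt+\Boh(\eps)\in\cT_{\delta/2}$ and $\tau_1\le t_1$. Proposition \ref{pro:main} and $\eps^2=2h$ give
\[
G_\nu(\bt)=\sum_{k=0}^m(2h)^k(\overline W_kG)(\boldsymbol\tau)+h^{m+1}\cdot\Boh\big(e^{-Mt_1}\big).
\]
For a smooth function $\Phi$, the composition $\Phi(\boldsymbol\tau)$, as a function of $h$ and $\bt$, satisfies
\[
\partial_h\big[\Phi(\boldsymbol\tau)\big]=-\frac12\sum_i\frac{t_i^2}{1-ht_i}\,\partial_{t_i}\big[\Phi(\boldsymbol\tau)\big].
\]
By \eqref{def:P}, its Taylor coefficients in $h$ are therefore $T_j\Phi$. Apply Taylor's formula to $\Phi=\overline W_kG$, and bound the remainders by \eqref{eq:Gdecay}. This gives \eqref{eq:main}.

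If $t_1>\eps^{-1/2}$, then all $t_i$ are positive for large $\nu$, and $t_i/2\le\tau_i<\eps^{-2}$ because $t_i<h^{-1}$. By Lemma \ref{lem:tail}(a) and \eqref{eq:Gdecay}, each of $G_\nu$, $G$ and $\cP_jG$ is $\Boh(e^{-(M+1)t_1})$. As $e^{-t_1}=\Boh(h^{m+1})$ in this range, \eqref{eq:main} holds again.

It remains to treat derivatives and unbounded $g$. Let $g$ be the indicator function of a single point $\bk\ne0$. By Lemma \ref{lem:tail}(b), $G$ and $G_\nu$ are $\Boh(e^{-M|\bk|})$ for every $M$. Interpolation with \eqref{eq:Gdecay} shows that
\begin{equation}\label{eq:Gk}
|\partial^\alpha G|+|\partial^\alpha\cP_jG|\le Ce^{-M(t_1+|\bk|)}
\end{equation}
for all $\alpha$, $j$ and $M$. Let $\mathcal R_n$ be the remainder in \eqref{eq:main} at order $n$. For every $M$ and $\alpha'$, and for large $\nu$, we now have
\[
|\mathcal R_n|\le C\min\big(h^{n+1}e^{-4Mt_1},\,e^{-4M|\bk|}\big),\qquad
|\partial^{\alpha'}\mathcal R_n|\le C\nu^{6|\alpha'|}.
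\]
The second bound uses Lemma \ref{lem:A} in the appendix. Bound the minimum by the geometric mean, and interpolate on $\bt+[-\delta/4,0]^r$. This gives
\[
|\partial^\alpha\mathcal R_n|\le Ch^{\frac{n+1}4}\nu^{6|\alpha|}e^{-M(t_1+|\bk|)} .
\]
Since $\nu^6=\Boh(h^{-9})$, we choose $n$ with $n+1\ge4(m+1+9|\alpha|)$. The terms of orders $m+1,\dots,n$ are controlled by \eqref{eq:Gk}. Hence
\begin{equation}\label{eq:Rk}
|\partial^\alpha\mathcal R_m|\le Ch^{m+1}e^{-M(t_1+|\bk|)}
\end{equation}
for every $M$, uniformly in $\bk$.

For general $g$, use \eqref{eq:Gk} and \eqref{eq:Rk} with $M+1$ in place of $M$, multiply by $g(\bk)-g(0)$, and sum over $\bk\ne0$. The resulting series converge uniformly, together with their derivatives up to any prescribed order. This proves (b), and with it Theorem \ref{th:1}. \qed

\begin{remark}
For $r=1$, the first correction to the gap probability is
\[
\frac{3t^2}{10}F_\beta'(t)-\frac2{5\beta}F_\beta''(t).
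\]
It does not vanish identically, because no multiple of $e^{\beta t^3/4}$ is a probability density. With the scaling \eqref{def:h}, the rate of convergence is thus exactly $\nu^{-2/3}$ for every $\beta$.

For $\beta=2$ we have $\rho^{(1)}(x)=\Ai'(x)^2-x\Ai(x)^2$, and therefore
\[
\cP_1^*\rho^{(1)}=\frac1{10}\big(-9x^2\Ai(x)^2+4\Ai(x)\Ai'(x)+6x\Ai'(x)^2\big).
\]
This agrees with $K_1(x,x)$ in \cite[Theorem 1.1]{YZ}. Each further $\cP_j$ can be found in finitely many rational operations, by following the proofs of Propositions \ref{pro:Poincare} and \ref{pro:W}.
\end{remark}

\begin{remark}\label{rk:norm}
For $\beta=1,2$, our $\nu$, $t$ and $h$ are those of \cite{B1,B2}. For $\beta=4$, the variables of \cite{B2} are $\tilde\nu=2\nu$, $\tilde t=2^{2/3}t$ and $\tilde h=2^{-2/3}h$. Then
\[
h^jt^a\partial_t^k=2^{\frac23(j+k-a)}\,\tilde h^j\,\tilde t^a\,\partial_{\tilde t}^k .
\]
By the congruence in Corollary \ref{cor:2}, the coefficients are rational in that normalization as well.
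\end{remark}

\appendix
\section{An a priori bound for the derivatives of $G_\nu$}

\begin{lemma}\label{lem:A}
Let $|g|\le1$, $0<\delta\le1$ and $p\in\N$. For large $\nu$, the function $G_\nu$ is of class $C^p$ near every $\bt\in\cT_\delta$ with $\max_it_i<h^{-1}$, and $|\partial^\alpha G_\nu(\bt)|\le C\nu^{6|\alpha|}$ for $|\alpha|\le p$.
\end{lemma}

\begin{proof}
We work with the finite ensemble \eqref{def:Lag}. Put $\gamma=\frac\beta2(\nu+1)-1$ and $\Sigma=\sum_kx_k^{-1}$. The field $\sum_k\partial_{x_k}$ annihilates the Vandermonde factor. For integers $0\le q<\gamma$, integration by parts therefore gives
\[
\E\Big[\Sigma^q\Big(\gamma\Sigma-\frac\beta8\Big)\Big]=q\,\E\Big[\Sigma^{q-1}\sum_kx_k^{-2}\Big]\le q\,\E\,\Sigma^{q+1}.
\]
By induction, for each fixed $q$ and all large $\nu$,
\begin{equation}\label{eq:Sigma}
\E\,\Sigma^q\le1\qquad\text{for all }n .
\end{equation}

Let $a_i=\phi_\nu(t_i)$. Since $|a_i-a_j|\ge\nu^2h^2\delta^2$, for large $\nu$ the vector $\mathbf a$ lies in the open set
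\[
\mathcal A=\{0<a_i<2\nu^2\text{ for all }i,\quad |a_i-a_j|>1\text{ for }i\ne j\}.
\]
On $\mathcal A$ define $J_n(\mathbf a):=\E\,g(\mathbf n(\mathbf a))$, where $\mathbf n(\mathbf a)_i:=\#\{k:x_k\le a_i\}$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and put
\[
\varrho_i=\tfrac12\min(a_i,1),\qquad \chi_i(x)=\chi\Big(\frac{x-a_i}{\varrho_i}\Big),\qquad \Psi(x)=x+\sum_iz_i\chi_i(x).
\]
For small $\mathbf z$, the map $\Psi$ is a diffeomorphism of $(0,\infty)$ that sends $a_i$ to $a_i+z_i$. A change of variables gives $J_n(\mathbf a+\mathbf z)=\E[g(\mathbf n(\mathbf a))e^{\Theta}]$, where
\[
\Theta=\beta\sum_{k<l}\log\frac{\Psi(x_k)-\Psi(x_l)}{x_k-x_l}
+\sum_k\Big(\log\Psi'(x_k)+\gamma\log\frac{\Psi(x_k)}{x_k}-\frac{\beta(\Psi(x_k)-x_k)}{8n}\Big).
\]
For fixed $n$, $\Theta$ and its $\mathbf z$-derivatives are bounded near $\mathbf z=0$. So $J_n$ is smooth, and we may differentiate under the expectation.

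The support of $\chi_i$ lies in $(0,3\nu^2)$. Distinguishing whether or not $\max(x,y)\le8\nu^2$, we find
\[
\Big|\frac{\chi_i(x)-\chi_i(y)}{x-y}\Big|\le\frac{C\nu^4}{\varrho_i\,xy},\qquad |\chi_i(x)|\le C\min\Big(1,\frac{\nu^2}{x}\Big),\qquad x,y>0 .
\]
The first bound includes $\chi_i'$ as the case $x=y$. Let $\alpha\ne0$, and among the indices with $\alpha_i>0$ let $i_*$ be the one with the smallest $a_i$. The argument of each logarithm in $\Theta$ is affine in $\mathbf z$ and equals $1$ at $\mathbf z=0$. Hence
\[
|\partial^\alpha J_n(\mathbf a)|\le C\,\E\Big[\,|g(\mathbf n(\mathbf a))|\,\big(\nu^4\varrho_{i_*}^{-1}(1+\Sigma)^2\big)^{|\alpha|}\Big].
\]
We may replace $g$ by $g-g|_{k_{i_*}=0}$, because the expectation of the subtracted term does not depend on $a_{i_*}$. The integrand then vanishes unless some $x_k\le a_{i_*}$, in which case $\varrho_{i_*}^{-1}\le2(1+\Sigma)$. By \eqref{eq:Sigma},
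\[
|\partial^\alpha J_n|\le C\nu^{4|\alpha|}\quad\text{on }\mathcal A,\qquad |\alpha|\le p+1,
\]
uniformly in $n$.

For $r=1$, this bound shows that the limiting points $\lambda_k$ have no atoms in $(0,2\nu^2)$. By \cite[Theorem 1]{RR}, it follows that $J_n(\mathbf a)\to G_\nu(\bt)$. The Arzel\`a--Ascoli theorem carries the bounds over to the limit for $|\alpha|\le p$. The lemma now follows from the chain rule, since $|\phi_\nu'|$ and $|\phi_\nu''|$ are at most $\nu^2$ in the range considered.
\end{proof}

\end{document}
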